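\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\bi}{\mathbf{b}_{-i}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the Cost of Imperfect Rationality in Procurement\\ and Single-Minded Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Obviously strategyproof (OSP) mechanisms have incentives that are clear even to agents who cannot reason about contingencies. For single-parameter agents they are, in a precise sense, greedy algorithms, and the central question is how much this restriction costs. For packing problems with binary allocations, the cost was recently shown to be roughly logarithmic in the number $n$ of agents.

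We determine the cost for covering problems, in which a buyer must hire a feasible team of small total cost. The optimal approximation ratio is $\Theta(n)$: up to a constant, no OSP mechanism improves on a plain descending clock, although strategyproof mechanisms are optimal. The lower bound allows randomization, unbounded computation and arbitrary payments, and it uses only four types. It also shows that the greedy algorithm for set cover is asymptotically optimal among OSP mechanisms. We then prove that the cost becomes polynomial for packing too, once the constraints are private. With single-minded bidders and $m$ items, every randomized OSP auction loses a factor $m^{1/5-o(1)}$, even with known independent priors.
\end{abstract}

\section{Introduction}

When the goal is to optimize the sum of the agents' costs or values, strategyproofness is free: the VCG mechanism returns an optimal solution. However, seeing that honesty is best in VCG requires an agent to compare her options separately for each possible behavior of the others. Li~\cite{li} introduced \emph{obviously strategyproof} (OSP) mechanisms for agents who lack this skill. In such a mechanism, whenever an agent moves, the worst consequence of being honest is at least as good as the best consequence of lying.

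For agents whose type is one number, these mechanisms have an algorithmic description. Building on the cycle-monotonicity technique of~\cite{fmpv}, Ferraioli, Penna and Ventre~\cite{fpv} showed that, with binary allocations, they are \emph{two-way greedy} algorithms. Each agent is either accepted when she turns out to be good or discarded when she turns out to be bad. Ferraioli and Ventre~\cite{fv} developed a counterpart for general allocations, and proved that deterministic OSP mechanisms cannot beat the ratio $n$ for scheduling $n$ related machines. They closed by asking for which other single-parameter problems OSP comes closer to strategyproofness, and named single-minded combinatorial auctions~\cite{kkv} as an example.

For \emph{packing} problems, where a feasible set of buyers is served and subsets of feasible sets are feasible, the answer is now known. Following~\cite{dgr,cgs,fggs}, Afshinmehr et al.~\cite{clock} proved that the optimal ratio of clock auctions is $\Theta(\log n)$ without randomization and $\Theta(\log n/\log\log n)$ with it. Their lower bound for randomized auctions extends to all individually rational OSP mechanisms that never pay the bidders. Thus imperfect rationality is cheap here, and one might attribute the negative result for scheduling to its min--max objective, its many allocation levels, or the absence of randomization.

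The other half of the binary setting consists of \emph{covering} problems, where a buyer hires a set of sellers and supersets of feasible sets are feasible. Descending clock auctions were designed for such problems, to buy back radio spectrum~\cite{ms}. Complementation turns covering into packing and preserves optimal solutions, but it does not preserve approximation ratios. Greedy algorithms give upper bounds for particular covering problems, and~\cite{fmpv,fpv} give lower bounds for deterministic mechanisms on particular set systems. To our knowledge, the optimal ratio was open, and no polynomial lower bound was known for randomized mechanisms.

A similar gap exists for single-minded bidders whose bundles are private. Deterministic OSP mechanisms do poorly already when the items are identical~\cite{ron}, but in that case randomization restores a constant ratio~\cite{rs}. For $m$ distinct items, the $O(\sqrt m)$-approximate mechanism of~\cite{dns} is OSP~\cite{rs}. We know of no earlier result that excludes a ratio polylogarithmic in $m$.

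\paragraph{Our Contribution.}
Our main result (Theorem~\ref{thm:cover}) is that every randomized OSP mechanism has ratio $\Omega(n)$ on some covering problem. A descending clock achieves $n$, so this is tight. The linear loss found for scheduling therefore occurs already with two allocation levels and a sum objective, and randomization does not remove it. The cost of obviousness is exponentially larger for covering than for packing. As a consequence, the optimal ratio for set cover with $m$ elements is $\Theta(\log m)$. This bound is unconditional and holds for mechanisms of any running time.

The proof starts from a known limitation of greedy mechanisms. A mechanism can safely ask whether an agent is very cheap, or whether she is very expensive. If it asks both questions, it must commit to a decision about her intermediate types. This is the ``no two anchors'' property of~\cite{fv}, which also underlies~\cite{fpv}.

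Our new ingredient is an instance in which both questions have to be put to many agents. The agents come in pairs, and the optimum hires the agents of cost zero together with the only pair whose two costs are intermediate. The set of agents of cost zero is a word of a random code with linear distance and almost full rate. The distance makes every other solution expensive. The rate prevents the mechanism from inferring the word until it has examined almost every pair. A counting argument then shows that the mechanism either hires linearly many useless agents or discards a needed one with constant probability.

Our second result (Theorem~\ref{thm:sm}) is a lower bound of $m^{1/5-o(1)}$ for randomized OSP auctions with single-minded bidders. If the bundles in our instances were public, a ratio of $O(\log m)$ would be achievable~\cite{fggs}. We start from the many competing groups used in online selection~\cite{bik}, and realize their conflicts through mutually intersecting partitions, as in~\cite{nisan}. The partitions are those of Fotakis, Platanos and Tolias~\cite{fpt}. The new step is to add rare bidders who want small bundles. An auction that learns the bundles of many potential winners is forced to serve more of these bidders than can be served together.

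Neither lower bound assumes individual rationality or any other restriction on payments. We do not optimize the constant in the first, whose prior is correlated. The second is not known to be tight, and it uses a number of bidders exponential in a power of $m$.

\section{Preliminaries and Notation}

There are $n$ agents. Agent $i$ has a private type in a finite domain $D_i$. A type $t$ assigns a cost $t(X)$ to each outcome $X$, and values are treated as negative costs. The utility of an agent is the payment she receives minus her cost.

\paragraph{Extensive-form Mechanisms and Obvious Strategyproofness.}
We use the model of~\cite{fpv,fv}. A deterministic mechanism consists of an outcome function $f$, payment functions $p_i$, and a finite rooted \emph{implementation tree}. Each node $u$ carries a set of profiles $D^{(u)}=\prod_i D_i^{(u)}$, and the root carries all profiles. At an internal node $u$, one agent $i=i(u)$ is queried. The children of $u$ partition $D_i^{(u)}$ into nonempty parts and leave the other domains unchanged. The functions $f$ and $p_i$ are constant on the profiles of each leaf.

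A profile \emph{reaches} $u$ if it lies in $D^{(u)}$. Two profiles \emph{diverge} at $u$ if they reach different children of $u$. The mechanism is OSP if, whenever $\a$ and $\a'$ diverge at a node where $i$ is queried,
\begin{equation}\label{eq:osp}
p_i(\a)-a_i(f(\a))\ \ge\ p_i(\a')-a_i(f(\a')).
\end{equation}
Adding the same inequality with $\a$ and $\a'$ exchanged gives two-cycle monotonicity~\cite{fmpv}:
\begin{equation}\label{eq:2cmon}
a_i(f(\a))+a'_i(f(\a'))\ \le\ a_i(f(\a'))+a'_i(f(\a)).
\end{equation}

\begin{observation}[Earlier separation]\label{obs:sep}
Let $t\in D_i^{(u)}$, $t'\in D_i\setminus D_i^{(u)}$ and $\bi,\bi'\in D_{-i}^{(u)}$. Then $(t,\bi)$ and $(t',\bi')$ diverge at a node where $i$ is queried.
\end{observation}
\begin{proof}
Take the last node on the path to $u$ at which the domain of $i$ contains $t'$.
\end{proof}

A \emph{randomized OSP mechanism} is a distribution over deterministic ones. Its approximation ratio compares its expected objective value with the optimum, on the worst profile. By averaging, a lower bound follows from any prior on which all deterministic OSP mechanisms perform badly. Restricting an OSP mechanism to smaller domains preserves~\eqref{eq:osp}, so our lower bounds also hold for all larger domains.

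\paragraph{Covering Problems.}
A covering problem is a public, nonempty family of feasible sets of agents that is closed under taking supersets. The mechanism hires a feasible set, and $f_i(\b)\in\{0,1\}$ indicates whether $i$ is hired. A type is a number $t\ge0$, which the agent incurs if hired. The objective is to minimize the total cost of the hired agents. In \emph{set cover}, each agent owns a public subset of $m$ elements, and a team is feasible if its subsets cover all the elements.

\paragraph{Single-Minded Auctions.}
The mechanism assigns disjoint sets of items, out of $m$, to the bidders. A type consists of a bundle and a positive value. A bidder \emph{wins} if she receives all of her bundle. She then obtains her value, and otherwise she obtains zero. The objective is to maximize the welfare, that is, the total value of the winners.

\section{Covering Problems}

This section proves the following result.

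\begin{theorem}\label{thm:cover}
There is a constant $c>0$ such that, for every sufficiently large $n$, some covering problem with $n$ agents admits no randomized OSP mechanism with approximation ratio smaller than $cn$. This holds even if every agent has domain $\{0,1,2,n\}$.
\end{theorem}

\paragraph{Pinned Agents.}
We first describe what an OSP mechanism on this domain can learn without making a commitment.

\begin{definition}[Pinned Agents and Wide Domains]
Agent $i$ is \emph{pinned in} at $u$ if $f_i(1,\bi)=1$ for all $\bi\in D_{-i}^{(u)}$. She is \emph{pinned out} at $u$ if $f_i(2,\bi)=0$ for all such $\bi$. In either case she is \emph{pinned}. A domain is \emph{wide} if it contains $\{0,1,2\}$ or $\{1,2,n\}$.
\end{definition}

The definition involves only $D_{-i}^{(u)}$, so a query to $i$ does not change whether $i$ is pinned. The next lemma is the four-cycle argument of~\cite{fpv,fv}, in the form that we need.

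\begin{lemma}\label{lem:pin}
In an OSP mechanism, if $i$ is not pinned at $u$ and $D_i^{(u)}$ meets $\{1,2\}$, then $D_i^{(u)}$ is wide.
\end{lemma}
\begin{proof}
There are $\bi,\bi'\in D_{-i}^{(u)}$ such that $i$ is not hired at $\a^1=(1,\bi)$ and is hired at $\a^2=(2,\bi')$. By~\eqref{eq:2cmon}, if two profiles diverge at a query to $i$ and she is hired in the one where her type is larger, then she is hired in both. So $\a^1$ and $\a^2$ do not diverge at such a query. By Observation~\ref{obs:sep}, $D_i^{(u)}$ contains both $1$ and $2$.

Suppose that it contains neither $0$ nor $n$. Then each of $\a^0=(0,\bi)$ and $\a^n=(n,\bi)$ diverges from both $\a^1$ and $\a^2$ at a query to $i$. Hence $i$ is hired at $\a^0$ and is not hired at $\a^n$. Four applications of~\eqref{eq:osp} give
\[
p_i(\a^2)-2\ \ge\ p_i(\a^n)\ \ge\ p_i(\a^1)\ \ge\ p_i(\a^0)-1\ \ge\ p_i(\a^2)-1,
\]
a contradiction.
\end{proof}

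\paragraph{The Instance.}
Split the agents into $B=\lfloor n/2\rfloor$ pairs $P_1,\dots,P_B$. If one agent is left over, we fix her type to $0$ and ignore her. Set
\[
C=2^{10},\qquad \gamma=\frac1{4C^2},\qquad K=\Big\lfloor\frac{\gamma B}{4}\Big\rfloor .
\]
We take $n$ large enough that $K+2\le\gamma B/2$.

The types of a pair form an element of $\Omega=\{0,1,2,n\}^2$. The pair is \emph{good} if this element lies in $G=\{1,2\}^2$. A profile is \emph{null} if it has no good pair, and \emph{planted} if it has exactly one. Let $Z(\b)$ be the set of agents of type $0$ in $\b$.

A \emph{box} is a set of profiles $R_1\times\dots\times R_B$, where each $R_j$ is a nonempty subset of $\Omega$. A subset of $\Omega$ is \emph{mixed} if two of its elements differ in which coordinates are zero.

\begin{lemma}[The code]\label{lem:code}
There is a constant $\delta\in(0,1)$ such that, for large $B$, there are a number $\rho>0$ and families $\code^*\subseteq\code$ of sets of agents with the following properties. Call $\b$ \emph{coded} if $Z(\b)\in\code$.
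\begin{enumerate}
\item[(i)] In every box with at least $K$ mixed factors, the fraction of coded profiles lies in $[\rho/2,2\rho]$.
\item[(ii)] $|Z'\setminus Z|\ge\delta B$ for all distinct $Z,Z'\in\code^*$.
\item[(iii)] All but an $o(1)$ fraction of the coded planted profiles satisfy $Z(\b)\in\code^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=(15/16)^{K/2}$, and put each set of agents in $\code$ independently with probability $\rho$.

Fix a box with at least $K$ mixed factors. In a mixed factor, any one pattern of zeros accounts for at most $15/16$ of the elements. So any one set $Z$ accounts for at most a fraction $\rho^2$ of the box. The fraction of coded profiles is therefore a sum of independent variables with values in $[0,\rho^2]$, and its mean is $\rho$. By the Chernoff bound, it lies outside $[\rho/2,2\rho]$ with probability at most $2e^{-1/(8\rho)}$. There are at most $2^{16B}$ boxes, and $1/\rho$ grows exponentially in $B$. Hence (i) holds with probability $1-o(1)$.

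Let $V$ be the number of sets within Hamming distance $4\delta B$ of a given set. Choose the constant $\delta$ so small that $\rho V=o(1)$. Let $\code^*$ consist of those $Z\in\code$ that satisfy $\big||Z|-2B/3\big|\le\delta B$ and have no other member of $\code$ within distance $4\delta B$. Distinct $Z,Z'\in\code^*$ satisfy
\[
2|Z'\setminus Z|=|Z\triangle Z'|+|Z'|-|Z|\ge 2\delta B,
\]
which is (ii).

Let $\mathcal P$ be the set of planted profiles. The $12$ elements of $\Omega\setminus G$ contain $8$ zeros in total. In a uniformly random planted profile, once the good pair is fixed, the other pairs are thus independent and contain $2/3$ zeros on average. By Chebyshev's inequality, only an $o(1)$ fraction of $\mathcal P$ violates the condition on $|Z|$. The expected number of planted profiles with $Z(\b)\in\code\setminus\code^*$ is then at most $\rho|\mathcal P|(o(1)+\rho V)=o(\rho|\mathcal P|)$. With probability at least $1/2$, their number is at most twice its expectation.

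Fix $\code$ for which this and (i) both hold. The set $\mathcal P$ is a disjoint union of $B$ boxes, each with $B-1$ mixed factors. By (i), it contains at least $\rho|\mathcal P|/2$ coded profiles. This gives (iii).
\end{proof}

We declare a team feasible if it contains $Z\cup P_j$ for some $Z\in\code^*$ and some pair $P_j$ disjoint from $Z$. The prior is uniform on the planted profiles with $Z(\b)\in\code^*$.

\begin{observation}[The good pair is needed]\label{obs:need}
On every profile of the prior, the optimum is at most $4$, and every feasible team that omits an agent of the good pair costs at least $\delta B$.
\end{observation}
\begin{proof}
The team formed by $Z(\b)$ and the good pair is feasible and costs at most $4$. Let another feasible team contain $Z'\cup P_j$, where $Z'\in\code^*$ and $P_j\cap Z'=\emptyset$. If $Z'\ne Z(\b)$, it contains at least $\delta B$ agents of cost at least $1$. If $Z'=Z(\b)$ and $P_j$ is not the good pair, then $P_j$ has no agent of type $0$, so it has an agent of type $n$.
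\end{proof}

\paragraph{Tests.}
Fix a deterministic OSP mechanism. It is defined on all profiles, including the null ones, which have probability zero under the prior. Let $R_j(u)\subseteq\Omega$ be the product of the two domains of pair $j$ at $u$. The pair is \emph{wide} at $u$ if both domains are wide.

\begin{definition}[Tests]
Pair $j$ is \emph{tested} at $u$ if one of its agents is pinned at $u$, neither is pinned at a proper ancestor of $u$, and both domains meet $\{1,2\}$ at $u$. For each test $(u,j)$, we fix one pinned agent of the pair and call her its \emph{subject}. The test is \emph{greedy} if she is pinned in, and \emph{reverse greedy} otherwise.
\end{definition}

A pair is tested at most once along any path from the root.

\begin{observation}[Properties of tests]\label{obs:test}
A pair tested at $u$ is wide at $u$. On the path of a planted profile, the good pair is tested.
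\end{observation}
\begin{proof}
At the root all domains are wide. Otherwise, let $w$ be the parent of $u$, and let $i$ belong to the tested pair. She is not pinned at $w$. If $i\ne i(w)$, her domain is the same at $u$ and $w$, and we apply Lemma~\ref{lem:pin} at $w$. If $i=i(w)$, she is not pinned at $u$ either, and we apply the lemma at $u$.

For the second claim, both domains of the good pair meet $\{1,2\}$ along the whole path. It suffices to show that an agent of this pair is pinned at the leaf. If she were not, her domain there would contain $1$ and $2$, by Lemma~\ref{lem:pin}. Since the outcome is constant on the leaf, she would then be pinned in or pinned out.
\end{proof}

\paragraph{Switching.}
We next compare the numbers of null and planted profiles that reach a node. Let $\nu(u)$ be the number of coded null profiles that reach $u$.

\begin{definition}[Rich Nodes and Free Pairs]
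Pair $j$ is \emph{mixed} at $u$ if $R_j(u)\setminus G$ is mixed. The node $u$ is \emph{rich} if at least $K+2$ pairs are mixed at $u$. A pair is \emph{free} at $u$ if it is wide at $u$ and, in addition, either $u$ is rich or neither of its two domains contains $0$. A test $(u,j)$ is \emph{free} if pair $j$ is free at $u$.
\end{definition}

\begin{observation}[Few wide pairs are not free]\label{obs:free}
If a pair is wide but not free at $u$, then it is mixed at $u$. Hence at most $K+1$ pairs are wide but not free at $u$.
\end{observation}
\begin{proof}
The node $u$ is not rich, and one domain of the pair, say the first, contains $0$ and $1$. The second contains some $e\in\{0,n\}$. Both $(0,e)$ and $(1,e)$ lie in $R_j(u)\setminus G$.
\end{proof}

\begin{lemma}[Switching]\label{lem:switch}
Let $J$ consist of one or two pairs that are free at $u$, and let $\emptyset\ne Y_j\subseteq R_j(u)$ for $j\in J$. Consider the coded profiles that reach $u$, give each pair $j\in J$ a value in $Y_j$, and have no good pair outside $J$. Their number lies between $\nu(u)/C$ and $C\nu(u)$.
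\end{lemma}
\begin{proof}
The number $\nu(u)$ counts the coded profiles of $\prod_j(R_j(u)\setminus G)$. The other number counts those of the product obtained by replacing the factors in $J$ by the sets $Y_j$. The replaced factors are nonempty, because their pairs are wide. If another factor is empty, both counts are zero. Otherwise we have two boxes whose sizes differ by a factor of at most $16^2$.

If $u$ is rich, both boxes have at least $K$ mixed factors. By Lemma~\ref{lem:code}(i), their fractions of coded profiles differ by a factor of at most $4$. If $u$ is not rich, no agent of a pair in $J$ has type $0$ in either box, so the two fractions are equal. Finally, $4\cdot16^2=C$.
\end{proof}

Let $\nu$ and $\mu$ be the total numbers of coded null and coded planted profiles. Both are positive by Lemma~\ref{lem:code}(i). Every pair is free at the root. Applying Lemma~\ref{lem:switch} there, to each pair in turn and with $Y_j=G$, gives
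\begin{equation}\label{eq:mu}
B\nu/C\ \le\ \mu\ \le\ CB\nu .
\end{equation}

\begin{lemma}[Many free tests]\label{lem:many}
The sum of $\nu(u)$ over all free tests $(u,j)$ is at least $2\gamma B\nu$.
\end{lemma}
\begin{proof}
Consider a coded planted profile whose good pair $g$ is tested at a node $u$ where it is not free. Then $u$ is not rich, and $g$ is wide and mixed at $u$. The number of mixed pairs is $B$ at the root, never increases along a path, and drops by at most one with each query. So the path to $u$ has a first node $w$ with exactly $K+2$ mixed pairs. Pair $g$ is wide and mixed at $w$, and it is free there because $w$ is rich.

None of these nodes $w$ is an ancestor of another, so $\sum_w\nu(w)\le\nu$. Each $w$ allows at most $K+2$ choices of $g$. By Lemma~\ref{lem:switch} and~\eqref{eq:mu}, the number of profiles under consideration is at most
\[
C(K+2)\nu\ \le\ \frac{B\nu}{2C}\ \le\ \frac\mu2 .
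\]
In the remaining coded planted profiles, the good pair has a free test. By Lemma~\ref{lem:switch}, a free test $(u,g)$ accounts for at most $C\nu(u)$ of them. The sum in the statement is thus at least $\mu/(2C)\ge B\nu/(2C^2)=2\gamma B\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Observation~\ref{obs:need}, it suffices to show that the expected cost of our deterministic mechanism under the prior is $\Omega(B)$. By Lemma~\ref{lem:many}, the free tests of one of the two kinds have $\sum\nu(u)\ge\gamma B\nu$.

\medskip\noindent\textbf{Case of reverse greedy tests.}
For each free reverse greedy test $(u,g)$, apply Lemma~\ref{lem:switch} with $Y_g=\{(2,2)\}$. This gives at least $\nu(u)/C$ coded planted profiles that reach $u$ and have good pair $g$. The subject is pinned out, so she is not hired on any of them. Different tests give different profiles, since a planted profile has one good pair and this pair is tested once.

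Therefore an agent of the good pair is omitted on at least $\gamma B\nu/C\ge\gamma\mu/C^2$ coded planted profiles. By Lemma~\ref{lem:code}(iii), these include a constant fraction of the prior. On each such profile the cost is at least $\delta B$, by Observation~\ref{obs:need}.

\medskip\noindent\textbf{Case of greedy tests.}
Let $W$ be the number of couples $(\b,i)$ such that $\b$ is coded and planted, $b_i=1$, and $i$ is hired at $\b$. Take a free greedy test $(u,j)$ with subject $i$, and another pair $g$ that is free at $u$. Apply Lemma~\ref{lem:switch} with $J=\{j,g\}$ and $Y_g=G$. For $Y_j$, take a single element that gives type $1$ to $i$ and gives her partner a type in $\{0,n\}$. Such an element exists because $j$ is wide.

We obtain at least $\nu(u)/C$ coded planted profiles on which $i$ has type $1$ and is hired. A couple $(\b,i)$ determines $j$, $g$ and $u$, so no couple is obtained twice. If $\phi(u,j)$ denotes the number of pairs other than $j$ that are free at $u$, then
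\[
W\ \ge\ \frac1C\sum_{(u,j)}\nu(u)\,\phi(u,j),
\]
where the sum is over the free greedy tests.

We evaluate this sum one coded null profile at a time. Let $L(\b)$ be the number of free greedy tests on the path of such a profile $\b$, and list them in path order, breaking ties arbitrarily. At the node of the $\ell$-th test, the pairs of the $L(\b)-\ell$ later tests are wide, because domains only shrink. By Observation~\ref{obs:free}, all but at most $K+1$ of them are free. Writing $x_+=\max\{x,0\}$, the contribution of $\b$ to the sum is at least
\[
\sum_{\ell=1}^{L(\b)}\big(L(\b)-\ell-K-1\big)_+\ \ge\ \tfrac12\big(L(\b)-K-2\big)_+^2 .
\]
In the present case, the average of $L(\b)$ over the $\nu$ coded null profiles is at least $\gamma B$. Convexity, the bound $K+2\le\gamma B/2$ and~\eqref{eq:mu} give
\[
W\ \ge\ \frac{\nu}{2C}\Big(\frac{\gamma B}{2}\Big)^2\ \ge\ \frac{\gamma^2}{8C^2}\,B\mu .
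\]
By Lemma~\ref{lem:code}(iii), the profiles outside the prior account for only $o(B\mu)$ couples. So under the prior the mechanism hires $\Omega(B)$ agents of cost $1$ in expectation.
\end{proof}

\paragraph{Matching Upper Bounds.}
Two standard greedy algorithms complete the picture. We recall why they are OSP.

\begin{corollary}\label{cor:tight}
For deterministic and for randomized OSP mechanisms, the optimal worst-case approximation ratio is $\Theta(n)$ for covering problems with $n$ agents, and $\Theta(\log m)$ for set cover with $m$ elements.
\end{corollary}
\begin{proof}
For the first upper bound, go through the possible types $t$ in decreasing order. For each $t$, consider in turn the agents who are neither hired nor removed. If removing the current agent would leave an infeasible set, hire her and pay her $t$. Otherwise ask whether her type is $t$, and remove her without payment if it is. This is a descending clock auction, so it is OSP~\cite{li,ms}. When an agent is hired, every feasible team contains either her or a removed agent, whose type is at least hers. Each hired agent thus costs at most the optimum, and the ratio is at most $n$.

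For set cover, consider the unhired agents who would cover a new element. Choose one who minimizes the smallest type left in her domain divided by the number of new elements. Ask whether this is her type, hire her if it is, and repeat. This runs the greedy algorithm, whose ratio is at most $1+\ln m$~\cite{chvatal}. Let $t_{\max}$ be the largest type. Pay $t_{\max}$ to each hired agent, and pay $t_{\max}-t$ to an unhired agent whose last denied type is $t$. At any query, an agent of type $s$ obtains at least $t_{\max}-s$ by being honest and at most $t_{\max}-s$ by lying. So the mechanism is OSP.

The first lower bound is Theorem~\ref{thm:cover}. For the second, apply that theorem with $n=\lfloor\log_2m\rfloor$. Create an element for each maximal infeasible team $U$, and let the agents outside $U$ cover it. The covers are exactly the feasible teams. There are at most $2^n\le m$ elements, and duplicating one of them brings their number to $m$.
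\end{proof}

\section{Single-Minded Auctions}

We now show that the cost of obviousness is polynomial for packing as well, when the bundles are private.

\begin{theorem}\label{thm:sm}
Every randomized OSP mechanism for single-minded bidders and $m$ items has approximation ratio at least $m^{1/5-o(1)}$. This holds even if all values lie in $\{1,2\}$ and the types are drawn independently from known distributions.
\end{theorem}

We use one external result.

\begin{theorem}[{\cite[Theorem~4]{fpt}}]\label{thm:fpt}
For every sufficiently large integer $d$, some set of at most $d^2e^{O(\sqrt{\log d})}$ points has $d^{3d}$ partitions into $d$ blocks such that any two blocks of different partitions intersect.
\end{theorem}

\paragraph{The Instance.}
Fix a large $d$, and let
\[
r=\big\lceil\sqrt{3d\log_2d}\,\big\rceil,\qquad q=2^r,\qquad h=r^2,\qquad k=q^r=2^h .
\]
Take $q$ of the partitions in Theorem~\ref{thm:fpt}, and number the blocks of each from $1$ to $d$. The items are $r$ disjoint copies of the ground set, together with $d$ extra items numbered from $1$ to $d$. Their total number is at most $d^{5/2+o(1)}$.

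Let $\sigma$ be a string over $[q]$ of length at most $r$, possibly empty, and let $a\in[d]$. The bundle $S(\sigma,a)$ contains the extra item $a$ and, for each $j\le|\sigma|$, block $a$ of partition $\sigma_j$ in copy $j$. Then $S(\sigma,a)$ and $S(\sigma',a')$ are disjoint exactly when $a\ne a'$ and one string is a prefix of the other. Also, $S(\sigma,a)\subseteq S(\tau,a)$ when $\sigma$ is a prefix of $\tau$. A string is \emph{full} if it has length $r$, and \emph{short} otherwise.

There are $\lfloor k/d\rfloor$ bidders at each \emph{position} $a\in[d]$, so $n\le k$. The type of a bidder at position $a$ is a string $\sigma$. She wants $S(\sigma,a)$, with value $1$ if $\sigma$ is full and value $2$ if it is short. Strings are drawn independently. Each full string has the same probability $\pi$, and each short string has probability $\pi/q$. There are $k$ full strings and fewer than $k$ short ones, so $1/(2k)\le\pi\le1/k$ and $n\pi\le1$.

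The winners have distinct positions, and their strings are prefixes of one full string.

\begin{observation}[Large optimum]\label{obs:opt}
The expected optimal welfare is at least $d/2$.
\end{observation}
\begin{proof}
A given full string is drawn by some bidder at a given position with probability $1-(1-\pi)^{\lfloor k/d\rfloor}\ge1/(5d)$. Let $X$ be the number of full strings drawn at all $d$ positions. Then $\E X\ge k(5d)^{-d}\ge2$.

Since $1-2\pi\le(1-\pi)^2$, the events that two different strings are drawn at a given position are negatively correlated. Different positions are independent, so $\mathrm{Var}\,X\le\E X$. By Chebyshev's inequality, $X\ge1$ with probability at least $1/2$. In that case $d$ bidders can win together.
\end{proof}

\begin{observation}[Few short winners]\label{obs:short}
In any mechanism, the expected number of winners with short strings is at most $3r$.
\end{observation}
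\begin{proof}
Fix a full string. The probability that at least $y$ bidders draw proper prefixes of it is at most $(nr\pi/q)^y\le q^{-y/2}$. By a union bound over the full strings, there are at least $y$ short winners with probability at most $q^{r-y/2}$. Summing over $y>2r$ bounds the expectation by $2r+1\le3r$.
\end{proof}

\paragraph{The Cost of Learning Bundles.}
Fix a deterministic OSP mechanism. We may assume that each leaf contains a single profile, since appending queries that affect neither the outcome nor the payments preserves~\eqref{eq:osp}. A full string $\tau\in D_i^{(u)}$ is \emph{alive} for $i$ at $u$ if $i$ wins at $(\tau,\bi)$ for some $\bi\in D_{-i}^{(u)}$.

\begin{lemma}[Separating alive strings]\label{lem:fork}
Suppose that a query to $i$ at $u$ separates two full strings $\tau,\tau'$ that are alive for $i$ at $u$. Let $\sigma$ be their longest common prefix. Then $i$ wins at $(\sigma,\bi)$ for every $\bi\in D_{-i}^{(u)}$.
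\end{lemma}
\begin{proof}
Of the two children containing $\tau$ and $\tau'$, at least one does not contain $\sigma$; say it is the child containing $\tau$. Choose $\bi'\in D_{-i}^{(u)}$ such that $i$ wins at $(\tau,\bi')$. By Observation~\ref{obs:sep}, $(\sigma,\bi)$ and $(\tau,\bi')$ diverge at a query to $i$. Call their outcomes $X$ and $X'$. In terms of costs, $\sigma(X')=-2$, $\tau(X')=-1$ and $\tau(X)\le0$. By~\eqref{eq:2cmon}, $\sigma(X)\le-1$, so $i$ wins in $X$.
\end{proof}

\begin{definition}[Exposed Bidders and Seeds]
Bidder $i$ is \emph{exposed} at $u$ if $D_i^{(u)}$ contains at most $h$ full strings. Let $U_i$ be the set of nodes at which $i$ is exposed for the first time and has an alive string. A \emph{seed} is a triple $(i,u,\tau)$ with $u\in U_i$ and $\tau\in D_i^{(u)}$ full. It \emph{occurs} if the profile reaches $u$ and $b_i=\tau$.
\end{definition}

\begin{lemma}[Few seeds]\label{lem:seeds}
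The expected number of seeds that occur is at most $4r^3q^2$.
\end{lemma}
\begin{proof}
Let $F_i(\bi)$ be the number of nodes $u\in U_i$ with $\bi\in D_{-i}^{(u)}$. Fix $\bi$, and choose an alive string at each of these nodes. None of the nodes is an ancestor of another. The lowest common ancestor of any two of them queries $i$, because $\bi$ is compatible with both. That query separates the two chosen strings, and both are alive there. By Lemma~\ref{lem:fork}, their longest common prefix wins against $\bi$.

In a $q$-ary tree, any $F$ distinct leaves have at least $(F-1)/q$ distinct pairwise lowest common ancestors. So at least $(F_i(\bi)-1)/q$ short strings win against $\bi$, and each is drawn with probability $\pi/q$. Observation~\ref{obs:short} gives
\[
\frac{\pi}{q^2}\sum_i(\E F_i-1)\le3r,\qquad\text{and hence}\qquad \pi\sum_i\E F_i\le3rq^2+n\pi\le4rq^2 .
\]
Each node of $U_i$ carries at most $h=r^2$ seeds of bidder $i$. The expected number of seeds that occur is thus at most $h\pi\sum_i\E F_i$.
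\end{proof}

We also need to control what the mechanism learns about bidders who are not exposed. Conditional on reaching a node $u$, the types are independent, because $D^{(u)}$ is a product. For a full string $\tau$, let $x_i(u,\tau)$ be the conditional probability that $b_i=\tau$ if $i$ is not exposed at $u$, and zero otherwise. Full strings are equally likely, so $x_i(u,\tau)\le1/h$. Call $u$ \emph{crowded} if $\sum_ix_i(u,\tau)\ge5$ for some $\tau$.

\begin{observation}[Crowded nodes are rare]\label{obs:crowd}
A crowded node is reached with probability at most $2^{-h}$.
\end{observation}
\begin{proof}
Fix $\tau$, and let $T$ count the ordered $h$-tuples of distinct bidders who all have string $\tau$. Then $\E T\le(n\pi)^h\le1$.

Suppose that $\sum_ix_i(u,\tau)\ge5$. Removing fewer than $h$ terms leaves a sum of at least $4$. Choosing the members of the tuple one at a time shows that the expectation of $T$, conditional on reaching $u$, is at least $4^h$. The topmost such nodes are reached on disjoint events, so their total probability is at most $4^{-h}$. A union bound over the $2^h$ full strings completes the proof.
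\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sm}]
Let $y=3r$, and suppose that more than $y$ bidders with full strings win. They all have the same string $\tau$. None of them is exposed at the root, and all are exposed at the leaf. Let $i$ be the first to become exposed, and let this happen at $u$. Since $i$ wins, $\tau$ is alive for her at $u$, so the seed $(i,u,\tau)$ occurs. Each query changes only one domain, so at least $y$ other bidders have string $\tau$ and are not exposed at $u$.

Now fix a seed $(i,u,\tau)$ with $u$ not crowded. Conditional on its occurrence, the probability that at least $y$ unexposed bidders have string $\tau$ is at most
\[
\frac{1}{y!}\Big(\sum_jx_j(u,\tau)\Big)^y\ \le\ \frac{5^y}{y!}\ \le\ 2^{-y}\ =\ q^{-3},
\]
for large $d$. By Lemma~\ref{lem:seeds} and Observation~\ref{obs:crowd}, the probability of more than $y$ full winners is at most $2^{-h}+4r^3/q\le1/d$.

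There are never more than $d$ winners, so the expected number of full winners is at most $3r+1$. By Observation~\ref{obs:short}, the expected welfare is at most $3r+1+6r\le10r$. By Observation~\ref{obs:opt}, the ratio is at least $d/(20r)=d^{1/2-o(1)}$.

Given $m$, we can choose $d=m^{2/5-o(1)}$ so that the instance has at most $m$ items, and add items that nobody wants. The ratio is then at least $m^{1/5-o(1)}$.
\end{proof}

With public bundles, a randomized clock auction has ratio $O(\log\log\kappa)$, where $\kappa$ is the number of maximal feasible sets of bidders~\cite{fggs}. Our instances have $n\le2^m$ and $\kappa\le(n+1)^m$, so this ratio would be $O(\log m)$. The polynomial loss is therefore caused by the privacy of the bundles.

\section{Conclusions}

Among binary single-parameter problems, the cost of obvious strategyproofness depends on whether the constraints are of packing or covering type. It is roughly logarithmic for packing, and we have shown that it is linear for covering, with or without randomization. We have also shown that the guarantee for packing fails once single-minded bidders keep their bundles private.

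Three questions remain. Our covering instance is defined by an exponentially large code; what is the optimal randomized ratio for a succinct problem such as shortest path? Its prior is correlated; do independent costs allow a better ratio? Finally, the optimal exponent for single-minded auctions lies between $1/5$ and $1/2$, and we do not know its value.

\end{document}
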